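\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Meromorphic and smooth integrability of trigonometric polynomial potentials on the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify in every dimension the complex trigonometric polynomial potentials that are Liouville integrable with meromorphic first integrals. They are the orthogonal sums of one-dimensional potentials and of known generalized Toda potentials. The first integrals need not be periodic and may have logarithmic branching. We then show that a real trigonometric polynomial potential with a complete set of commuting $C^\infty$ first integrals, independent almost everywhere, is separable. The necessary conditions of Kozlov--Treshchev and Combot required polynomial or rational first integrals.
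\end{abstract}

\section{Integrability of trigonometric polynomial potentials}

Let $\mathcal{L}\subset\R^n$ be a lattice and let $\Lambda=\{m\in\R^n:\ k\cdot m\in2\pi\Z \text{ for all } k\in\mathcal{L}\}$. We study the Hamiltonians
$$H=\tfrac12|p|^2+V(q),\qquad V(q)=\sum_{k\in\cS}a_ke^{ik\cdot q},$$
on the torus $\mathcal{T}_n=\R^n/\Lambda$. Here $\cS\subset\mathcal{L}\setminus\{0\}$ is finite, $a_k\in\C^*$, and $|p|^2=p\cdot p$ also for complex $p$. The elements of $\cS$ are the \emph{frequencies}. The potential is \emph{real} if $\cS=-\cS$ and $a_{-k}=\bar a_k$. It is \emph{separable} if $\cS$ lies on pairwise orthogonal lines through $0$.

Join two frequencies when they are not orthogonal, and call the connected components of this graph the \emph{blocks} of $\cS$. The \emph{rank} of a block is the dimension of its span. The system is the direct product of the systems of its blocks and of a free motion.

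\begin{defi}\label{def}
The potential $V$ is \emph{integrable} in a class of functions if this class contains $n$ independent, pairwise commuting functions $F_1=H,F_2,\dots,F_n$. It is \emph{integrable by closed forms} if there are closed meromorphic $1$-forms $\eta_1=dH,\eta_2,\dots,\eta_n$ on $\C^{2n}$, with $\eta_1\wedge\dots\wedge\eta_n\not\equiv0$, whose local primitives pairwise commute.
\end{defi}

Closed forms allow for Darbouxian first integrals $R+\sum\lambda_j\log G_j$, with $R$ and $G_j$ meromorphic. For an orthonormal basis $e_1,\dots,e_r$ with $r\geq2$, put
\begin{align*}
\cS_r&=\{e_1,\ 2e_1,\ e_2-e_1,\ \dots,\ e_r-e_{r-1},\ -e_r,\ -2e_r\},\\
\cS'_r&=\{e_1,\ 2e_1,\ e_2-e_1,\ \dots,\ e_r-e_{r-1},\ -e_{r-1}-e_r\}.
\end{align*}

\begin{thm}\label{thm1}
For a trigonometric polynomial potential with complex coefficients, the following are equivalent.
\begin{itemize}
\item[(i)] $V$ is integrable with first integrals polynomial in $p$ and in the $e^{ik\cdot q}$, $k\in\cS$.
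\item[(ii)] $V$ is integrable with first integrals meromorphic on $\C^{2n}$.
\item[(iii)] $V$ is integrable by closed forms.
\item[(iv)] Up to an isometry and a dilation, every block of rank $r\geq2$ is the set of simple roots in $\R^r$ of a connected Dynkin diagram of finite or affine type (twisted or not), or is a subset of $\cS_r$ or of $\cS'_r$.
\end{itemize}
\end{thm}

The new implication is (iii)$\Rightarrow$(iv). The systems in (iv) are known to be integrable, and Section~\ref{secdyn} gives the references. Adler and van Moerbeke \cite{AvM82} obtained the affine diagrams from algebraic complete integrability when $\cS$ has $n+1$ elements. Kozlov and Treshchev \cite{KT89} treated arbitrary $\cS$ for first integrals polynomial in $p$; see also \cite{Zi91}. Some cases with two degrees of freedom were excluded by Ziglin's method in \cite{YRGH}.

The closest result is that of Combot \cite{Co}. For first integrals rational in $p$ and in the exponentials, he proved five necessary conditions on the convex hull of the frequencies. He showed that they are sufficient in dimensions $2$ and $3$. With the origin added to the convex hull, these conditions can be read off from (iv). Theorem~\ref{thm1} thus removes every growth and periodicity assumption on the first integrals from his main theorem, and gives an equivalence in all dimensions.

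One diagram in the list of \cite{KT89} is absent from (iv); it is diagram (k) in \cite{DP}. Combot excluded rational first integrals for it and suggested that a Darbouxian one might exist. This is not the case.

\begin{cor}
If $af\neq0$ and $(b,c)\neq(0,0)$, the potential
$$V=ae^{6iq_1}+be^{4iq_1}+ce^{2iq_1}+de^{2i\sqrt3q_2}+fe^{-3iq_1-i\sqrt3q_2}$$
has no meromorphic or Darbouxian first integral independent of $H$.
\end{cor}

Indeed, in a block of rank at least $2$ allowed by (iv), two frequencies on one ray have length ratio $2$. For real potentials, no complex extension of the first integrals is needed at all.

\begin{thm}\label{thm2}
Let $V$ be a real trigonometric polynomial potential. Assume that for some $E_0$ there are pairwise commuting $C^\infty$ functions $F_1=H,F_2,\dots,F_n$ on $\{H>E_0\}\subset T^*\mathcal{T}_n$ whose differentials are independent almost everywhere. Then $V$ is separable.
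\end{thm}

The converse is clear. Theorem~\ref{thm2} was proved in \cite{KT88} for first integrals that are polynomial in $p$, or power series in a small parameter multiplying $V$, and in \cite{Co} for rational ones. To our knowledge it is new even for real-analytic first integrals with $n=2$.

Section~\ref{seccond} derives the conditions of Theorem~\ref{thm1} from the branching of solutions in complex time, an idea going back to Ziglin \cite{Zi82}. We use the translation limits of \cite{Co}, but we take no limit of the first integrals, which may not have one. Instead, the commutator estimate of Zassenhaus and Ghys \cite{Gh} turns integrability into an identity between monodromy maps, and this identity can be tested in the limit. It is a nonlinear relative of the commutativity theorem of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}.

Section~\ref{secreal} proves Theorem~\ref{thm2}. We continue periodic tori to infinite energy, adapting an argument of Arnaud, Massetti and Sorrentino \cite{AMS} for twist maps. There they meet the obstructions of Poincar\'e, as in \cite{KT88}. For smooth first integrals we need these obstructions to be dense in an open cone, and we prove this by reduction modulo a prime. Section~\ref{secdyn} completes the proof of Theorem~\ref{thm1}.

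\section{Integrability conditions}\label{seccond}

In this section we replace $(q,t)$ by $(iq,it)$, so that $V=\sum a_ke^{k\cdot q}$. We assume throughout that $V$ is integrable by closed forms. A frequency is \emph{maximal} if it is the longest one on its ray.

\subsection{Iterated commutators}

For a triple of maps $f=(f_0,f_1,f_2)$, put $f'=([f_1,f_2],[f_2,f_0],[f_0,f_1])$. Let $f^{(m)}$ be the result of applying this operation $m$ times.

\begin{lem}\label{lemcomm}
For every ball $B\subset\C^{2n}$ there is $\delta_0>0$ with the following property. If the $f_j$ are holomorphic on $B$ and $\delta_0$-close to the identity, then all $f^{(m)}$ are defined on the concentric ball $\frac12B$ and converge there uniformly to the identity. If moreover the $f_j$ are symplectic and preserve forms $\eta_1,\dots,\eta_n$ as in Definition~\ref{def}, then $f^{(m)}=(\id,\id,\id)$ for large $m$.
\end{lem}

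\begin{proof}
Let $u,v$ be bounded by $\delta\leq\rho/C$ on a ball, where $C$ is a large constant. By Cauchy's estimates, on the ball of radius smaller by $\rho$ we have
\begin{equation}\label{eqcomm}
[\id+u,\id+v]=\id+Du\,v-Dv\,u+O(\delta^3/\rho^2),
\end{equation}
and this map is $C\delta^2/\rho$-close to the identity. Let $R$ be the radius of $B$ and take $\rho=2^{-m-2}R$ at step $m$. If $\delta_0\leq R/(16C)$, induction shows that $f^{(m)}$ is $4^{-m}\delta_0$-close to the identity.

Choose a point of $\frac12B$ where the $\eta_i$ are holomorphic and independent. Near it there are canonical coordinates $(F,\theta)$ with $\eta_i=dF_i$. For large $m$, the maps of $f^{(m)}$ send a small neighbourhood of the point into this chart. They preserve the $dF_i$ and the fields $\partial_{\theta_i}$, so they have the form $(F,\theta)\mapsto(F+c,\theta+g(F))$ with $c$ constant. A commutator of such maps has $c=0$, and two maps with $c=0$ commute. Hence $f^{(m+2)}$ is trivial near the point, and therefore on $\frac12B$.
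\end{proof}

\subsection{Translation limits and their monodromy}\label{secloops}

Fix $\alpha\in\cS$ and $\xi\in\R^n$ such that $\xi\cdot\alpha=1$ and
$$d(k):=1-\xi\cdot k>0\qquad\text{for all }k\in\cS\setminus\{\alpha\}.$$
We call $d(k)$ the \emph{defect} of $k$, and we assume that some frequency is not parallel to $\alpha$. After a similarity and a complex translation, we have $q=(x,y)\in\C\times\C^{n-1}$, $\alpha=(2,0)$ and $a_\alpha=-\frac12$. Write $k=(c_k,\kappa_k)$, so that $c_k=2k\cdot\alpha/|\alpha|^2$. For $L\in\C$ put
$$H_L=e^{-L}H(q+L\xi,e^{L/2}p)=\tfrac12|p|^2-\tfrac12e^{2x}+\sum_{k\neq\alpha}e^{-Ld(k)}a_ke^{k\cdot q}.$$
Each $H_L$ is integrable by closed forms. Write $H_L=K_L+W_L$, where $W_L$ collects the terms with $\kappa_k\neq0$. Let $d$ be the least defect of these terms. Asymptotic statements refer to real $L\to+\infty$, and $\eps=e^{-L}$.

The solutions of $K_\infty=\frac12|p|^2-\frac12e^{2x}$ are
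$$e^{x(t)}=\frac{\lambda}{\sin\lambda(t-\tau)},\qquad y(t)=Y+(t-\tau)p_y,\qquad \lambda^2=|p_y|^2-2K_\infty .$$
We work on a small ball $B$ of initial conditions centred at $\lambda=1$, $\tau=-\pi/2$, $Y=p_y=0$. On $B$, the pair $(Y,p_y)$ is canonical and commutes with $K_\infty$. The central solution has its singularities at $t_j=-\pi/2+j\pi$. In the upper half-plane it satisfies $x(t+\pi)=x(t)+i\pi$.

Let $\gamma_j$ be the loop that goes from $t=0$ through the upper half-plane, turns once positively around $t_j$, and returns the same way. Let $\sigma_j$ be $\gamma_{j+1}$ followed by $\gamma_j^{-1}$. The solutions of $K_\infty$ starting in $B$ are single-valued along $\sigma_j$. Since $\cS$ lies in a lattice, there is an integer $M>0$ with $Mc_k\in2\Z$ for all $k$ parallel to $\alpha$. For $j=0,1,2$, let $\rho_j$ be $\sigma_{(j+1)M}$ followed by $\sigma_{jM}^{-1}$.

Let $f_j$ be the analytic continuation of the flow of $H_L$ along $\rho_j$. If $B$ is small and $L_0$ is large, $f_j$ is holomorphic on $B\times\{\operatorname{Re}L>L_0\}$, and it tends to the identity as $\operatorname{Re}L\to\infty$. It is symplectic. It preserves the forms $\eta_i$ of $H_L$, because their Lie derivatives along the flow are $d(\eta_i(X_{H_L}))=0$. For real $c$ and $\kappa$, put
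$$I_j(c,\kappa;L)=\int_{\rho_j}e^{cx(t)+\kappa\cdot y(t)}\,dt,$$
where $(x(t),y(t))$ is the solution of $K_L$. This is a function on $B$.

\begin{lem}\label{lemmel}
For large $L$, the continuation of the flow of $K_L$ along $\rho_j$ is the identity, and
\begin{equation}\label{eqmel}
f_j=\id+X_{G_j}+O(\eps^{2d}),\qquad G_j=\sum_{\kappa_k\neq0}\eps^{d(k)}a_kI_j(c_k,\kappa_k;L).
\end{equation}
Moreover, with $s=\kappa\cdot p_y/\lambda$ and $z=e^{M\pi(s+ic)}$,
\begin{equation}\label{eqI}
I_j(c,\kappa;\infty)=e^{\kappa\cdot Y}\lambda^{c-1}J_c(s)(z-1)z^j,\qquad
J_c(s)=\frac{2^{c+1}i\pi^2e^{-i\pi c+\pi s/2}}{\Gamma(c)\,\Gamma\!\left(1-\frac{c+is}2\right)\Gamma\!\left(1-\frac{c-is}2\right)} .
\end{equation}
\end{lem}

\begin{proof}
The $y$-motion of $K_L$ is linear, so only the $(x,p_x)$-plane matters for the first claim. Let $\mu_j$ be the flow along $\sigma_j$ in this plane. Let $g$ be the flow from $0$ to $M\pi$ through the upper half-plane, followed by the symmetry $x\mapsto x-i\pi M$ of $K_L$. Since $\sigma_{j+M}$ is a translate of $\sigma_j$, we have $\mu_{j+M}=g^{-1}\mu_jg$.

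For $L=\infty$, both $g$ and $\mu_j$ fix the central point, which is a regular point of the energy. For all large $L$ they preserve area and energy. In local time--energy coordinates, they therefore shift the time by functions of the energy, and so they commute. Hence $\mu_{j+M}=\mu_j$, which is the first claim. Formula \eqref{eqmel} follows by variation of constants, since $W_L=O(\eps^d)$.

For $L=\infty$, the substitution $u=\lambda(t-\tau)$ turns the integral over $\sigma_0$ into $e^{\kappa\cdot Y}\lambda^{c-1}$ times the integral of $(\sin u)^{-c}e^{su}$ over a figure eight around $\pi$ and $0$. For $c<1$ the latter equals
$$(1-e^{-2\pi ic})\int_0^\pi(\sin u)^{-c}e^{su}\,du .$$
This is $J_c(s)$, by \cite[5.12.6]{DLMF} and the reflection formula. Both sides are entire in $c$. Passing from $\sigma_j$ to $\sigma_{j+1}$ multiplies the integral by $e^{\pi(s+ic)}$, which gives \eqref{eqI}.
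\end{proof}

In particular, for $\kappa\neq0$ the function $I_j(c,\kappa;\infty)$ vanishes identically if and only if $c\in\Z_{\leq0}$.

\begin{lem}\label{lemcrit}
There is no $e>0$ such that, uniformly on $B$ and for $j=0,1,2$,
$$f_j=\id+\eps^eX_{h_j}+o(\eps^e),\qquad h_j=\sum_\kappa e^{\kappa\cdot Y}A_\kappa z_\kappa^j,$$
where the sum runs over a nonempty finite set of nonzero real vectors, $A_\kappa\not\equiv0$ is a function of $(K_\infty,p_y)$, and $z_\kappa$ is a nonzero constant times $e^{M\pi\kappa\cdot p_y/\lambda}$.
\end{lem}

\begin{proof}
Suppose there is. By \eqref{eqcomm},
$$f^{(m)}_j=\id\pm\eps^{2^me}X_{h_j^{(m)}}+o(\eps^{2^me}),$$
where $h^{(m)}$ is formed like $f^{(m)}$, with Poisson brackets in place of commutators. Let $\kappa$ be a longest vector in the sum, and let $\partial=\kappa\cdot\partial_{p_y}$ at fixed $K_\infty$. We have
$$\{e^{N\kappa\cdot Y}A,\ e^{N\kappa\cdot Y}A'\}=Ne^{2N\kappa\cdot Y}w(A,A'),\qquad w(A,A')=A\,\partial A'-A'\,\partial A.$$
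A sum of $2^m$ of our vectors equals $2^m\kappa$ only if all of them equal $\kappa$. Hence, up to nonzero constants, the coefficients of $e^{2^m\kappa\cdot Y}$ in $h^{(m)}$ are obtained from $(A_\kappa,A_\kappa z_\kappa,A_\kappa z_\kappa^2)$ by iterating
$$(A_0,A_1,A_2)\mapsto\big(w(A_1,A_2),\,w(A_2,A_0),\,w(A_0,A_1)\big).$$

Restrict to an integral line of $\partial$ on which $A_\kappa\not\equiv0$. There $z_\kappa$ is not constant, because
$$\partial(\kappa\cdot p_y/\lambda)=|\kappa|^2/\lambda-(\kappa\cdot p_y)^2/\lambda^3\neq0$$
near $p_y=0$. So the three initial functions are linearly independent over $\C$. The iteration preserves independence. Indeed, every bivector in dimension $3$ is decomposable, so a nontrivial combination of the three Wronskians is the Wronskian of two independent functions, and is not zero.

Thus no $h_0^{(m)}$ is constant, and for each $m$ we have $f_0^{(m)}\neq\id$ when $L$ is real and large. By Lemma~\ref{lemcomm}, all $f_0^{(m)}$ are holomorphic on $\frac12B\times\{\operatorname{Re}L>L_0\}$, with $L_0$ independent of $m$. So for each $m$, the set of $L$ with $f_0^{(m)}=\id$ is discrete. Any $L$ outside the countable union of these sets contradicts Lemma~\ref{lemcomm} for $H_L$.
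\end{proof}

\begin{prop}\label{propkey}
If $k\in\cS$ is not parallel to $\alpha$ and $d(k)=d$, then $2k\cdot\alpha/|\alpha|^2\in\Z_{\leq0}$.
\end{prop}

\begin{proof}
Distinct frequencies with the same defect have distinct $\kappa_k$, because $\xi\cdot\alpha\neq0$. If the statement fails, \eqref{eqmel} and \eqref{eqI} contradict Lemma~\ref{lemcrit} with $e=d$.
\end{proof}

\subsection{Angular conditions between frequencies}

\begin{lem}\label{lemobtuse}
Any two non-parallel frequencies have scalar product $\leq0$.
\end{lem}

\begin{proof}
Otherwise, let $\alpha$ be a longest frequency among those making an acute angle with a non-parallel one. Every $k\in\cS$ with $k\cdot\alpha>0$ has $|k|\leq|\alpha|$. Hence $\xi=\alpha/|\alpha|^2$ gives positive defects. A non-parallel frequency of least defect has $k\cdot\alpha>0$, contradicting Proposition~\ref{propkey}.
\end{proof}

Consider now a block of rank at least $2$. It contains no two frequencies of opposite directions, since by Lemma~\ref{lemobtuse} all frequencies off their line would be orthogonal to them. Let $\alpha_1,\dots,\alpha_N$ be its maximal frequencies.

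We recall that in a nontrivial relation $\sum m_i\alpha_i=0$, all $m_i$ are nonzero and have the same sign. Indeed, $\big|\sum|m_i|\alpha_i\big|\leq\big|\sum m_i\alpha_i\big|$, so $\sum|m_i|\alpha_i=0$. If $m_j=0$, the scalar product with $\alpha_j$ shows that $m_i=0$ for all neighbours $\alpha_i$ of $\alpha_j$, which is impossible by connectedness. Applying this to the relation with coefficients $|m_i|-m_i$ gives the claim on signs.

\begin{lem}\label{lemcartan}
Let $\alpha\neq\beta$ be maximal frequencies of the block. There is $\xi$ with $\xi\cdot\alpha=1$, $\xi\cdot\beta=0$, and $\xi\cdot k\leq0$ for all $k\in\cS$ not parallel to $\alpha$. Consequently $2k\cdot\alpha/|\alpha|^2\in\Z_{\leq0}$ for all such $k$.
\end{lem}

\begin{proof}
We take $\xi$ in the span of the block. If the $\alpha_i$ are independent, let $\xi$ be $1$ on $\alpha$ and $0$ on the others. If not, then $N\geq3$, and we omit one $\alpha_i\neq\alpha,\beta$. The remaining vectors are independent, and we define $\xi$ on them in the same way. The relation shows that $\xi$ is negative on the omitted vector. In both cases $d=1$, and all frequencies on the ray of $\beta$ have defect $1$. Apply Proposition~\ref{propkey} and let $\beta$ vary.
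\end{proof}

\subsection{Frequencies on a common ray}

\begin{lem}\label{lemhalf}
Let $\alpha$ be maximal in a block of rank at least $2$, and let $\theta\alpha\in\cS$ with $0<\theta<1$. Then $\theta=\frac12$. Moreover, every other maximal frequency $\beta$ with $\beta\cdot\alpha\neq0$ satisfies $2\alpha\cdot\beta/|\beta|^2=-2$ and $2\alpha\cdot\beta/|\alpha|^2=-1$.
\end{lem}

\begin{proof}
For such a $\beta$, the numbers
$$n_1=2\alpha\cdot\beta/|\beta|^2,\qquad \theta n_1,\qquad n_2=2\alpha\cdot\beta/|\alpha|^2$$
are negative integers by Lemma~\ref{lemcartan}, and $n_1n_2<4$. So $n_2=-1$, and either $n_1=-2$ and $\theta=\frac12$, or $n_1=-3$ and $\theta\in\{\frac13,\frac23\}$. We must exclude the second case.

In that case all such $\beta$ make the angle $5\pi/6$ with $\alpha$, so there is only one, by Lemma~\ref{lemobtuse}. Since $n_2=-1$, it is alone on its ray, by Lemma~\ref{lemcartan}. Take $\xi$ from Lemma~\ref{lemcartan} and use the notation of Section~\ref{secloops}. Then $\beta=(-1,\kappa)$ and $d=d(\beta)=1$. All other frequencies not parallel to $\alpha$ have $c_k=0$, and $I_j(0,\kappa_k;L)=0$ because the integrand is entire. So $G_j=\eps a_\beta I_j(-1,\kappa;L)$.

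Along a solution of $K_L$ whose $x$-motion has energy $E$, the function $u=e^{-x}$ satisfies
$$\ddot u=2Eu-\sum_k(2-c_k)\,a_k\,\eps^{d(k)}u^{1-c_k}.$$
The sum runs over the frequencies $k\neq\alpha$ on the ray of $\alpha$. For these, $c_k\in\{\frac23,\frac43\}$ and $d(k)=1-c_k/2$. Multiply by $e^{\kappa\cdot y(t)}$ and integrate twice by parts along $\rho_j$. There are no boundary terms, by Lemma~\ref{lemmel}. We get
$$\big((\kappa\cdot p_y)^2-2E\big)\,I_j(-1,\kappa;L)=-\sum_k(2-c_k)\,a_k\,\eps^{d(k)}I_j(c_k-1,\kappa;L).$$
The factor on the left tends to $(\kappa\cdot p_y)^2+\lambda^2$, which is close to $1$. The leading term on the right comes from the longest $k$. It is not zero, since $c_k-1=\pm\frac13$. As $1+d(k)<2$, this term dominates the error in \eqref{eqmel}. This contradicts Lemma~\ref{lemcrit} with $e=1+d(k)$.
\end{proof}

\section{Real integrable potentials}\label{secreal}

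We return to $V=\sum a_ke^{ik\cdot q}$ and assume that $V$ is real.

\subsection{Periodic tori}

Let $m\in\Lambda\setminus\{0\}$ and $T>0$. An \emph{$(m,T)$-torus} is a smooth Lagrangian graph $p=P(q)$ over $\mathcal{T}_n$, contained in an energy level and hence invariant, on which every solution satisfies $q(t+T)=q(t)+m$. We call $m$ \emph{persistent} if an $(m,T)$-torus exists for every $T>0$.

\begin{lem}\label{lemcont}
If an $(m,T)$-torus exists for all $T$ in a nonempty open interval, then $m$ is persistent.
\end{lem}

\begin{proof}
Let $I$ be a maximal such interval, with tori $p=P_T(q)$. Suppose that $I$ has an endpoint $T_0\in(0,\infty)$. By Weierstrass' theorem, the solutions on an invariant Lagrangian graph, lifted to $\R^n$, minimize the action with fixed ends on every compact time interval. Comparison with a straight segment and conservation of energy bound their velocities for $T$ near $T_0$.

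Let $q_j\to q$ and $T_j\to T_0$ with $T_j\in I$. Any limit of the solutions through $(q_j,P_{T_j}(q_j))$ minimizes on every compact interval and goes from $q$ to $q+m$ in time $T_0$. Since it minimizes beyond $[0,T_0]$, it is the only minimizer on $[0,T_0]$ with these ends, and the ends are not conjugate. By uniqueness, $P_T$ converges uniformly to a continuous map $P_{T_0}$. By the absence of conjugate points, the implicit function theorem solves $q(T)=q(0)+m$ for the initial momentum near the graph of $P_{T_0}$.

This gives an analytic map $P(q,T)$ on $\mathcal{T}_n\times(T_0-\delta,T_0+\delta)$, equal to $P_T$ for $T\in I$ near $T_0$. For these $T$, the form $P\cdot dq$ is closed, $H(q,P)$ is independent of $q$, and $p(T)=P$. The three identities are analytic in $T$, so they hold for all $|T-T_0|<\delta$. This contradicts the maximality of $I$.
\end{proof}

\begin{prop}\label{propkam}
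Under the hypothesis of Theorem~\ref{thm2}, every nonempty open cone $\mathcal{C}\subset\R^n$ contains a nonempty open cone in which all vectors of $\Lambda\setminus\{0\}$ are persistent.
\end{prop}

\begin{proof}
At high energy the system is a small analytic perturbation of free motion. By the KAM theorem \cite{Po}, a subset of $\{H>E_0\}$ of positive measure is filled by invariant analytic Lagrangian graphs, each carrying a minimal linear flow with rotation vector in $\mathcal{C}$. One of them contains a point where the $dF_i$ are independent. By minimality, the $F_i$ are constant and the $dF_i$ are independent on this whole torus. By the Liouville--Arnold theorem, a neighbourhood of it is foliated by invariant Lagrangian graphs with linear flows.

A nonzero transverse derivative of this family of closed forms vanishes nowhere, so it is not exact. We can therefore parametrize the graphs by their cohomology classes: $p=c+\nabla u_c(q)$, with $c$ in an open set. Write
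$$\tfrac12|c+\nabla u_c|^2+V=h(c).$$
Differentiate once and twice in a direction $e\neq0$ of the variable $c$, and integrate against the Haar measure $\mu$ of the torus. By invariance, $\int(c+\nabla u_c)\cdot\nabla g\,d\mu=0$ for every periodic $g$. We find that the rotation vector is $\nabla h(c)$, and that
$$\partial_e^2h=\int|e+\nabla\partial_eu_c|^2\,d\mu>0.$$
So the rotation vectors cover a nonempty open set $\mathcal{U}\subset\mathcal{C}$. If $m\in\Lambda\setminus\{0\}$ lies in the cone over $\mathcal{U}$, then $m/T\in\mathcal{U}$ for an interval of $T$, and Lemma~\ref{lemcont} applies.
\end{proof}

Theorem~\ref{thm2} follows at once from Proposition~\ref{propkam} and the next statement, whose proof occupies the rest of this section.

\begin{prop}\label{propdense}
If $V$ is not separable, there is a nonempty open cone in which the rays spanned by non-persistent vectors $m\in\Lambda\setminus\{0\}$ are dense.
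\end{prop}

\subsection{The high energy expansion}\label{secexp}

Let $m$ be persistent. Rescale the time interval $[0,T]$ to $[0,1]$ and put $\eps=T^2$. For small $\eps$, the problem
\begin{equation}\label{eqbvp}
\ddot x=-\eps\nabla V(x),\qquad x(0)=q,\qquad x(1)=q+m
\end{equation}
has a unique solution, because the action is strictly convex. This solution lies on the $(m,T)$-torus. Let $P=\dot x(0)$ and let $\mathcal{A}$ be its action. Then:
\begin{itemize}
\item the form $P\cdot dq$ is closed, and $\frac12|P|^2+\eps V(q)$ is independent of $q$;
\item $\mathcal{A}$ is independent of $q$, since $\nabla_q\mathcal{A}=\dot x(1)-\dot x(0)=0$.
\end{itemize}
By the implicit function theorem, $P$ and $\mathcal{A}$ are convergent power series in the variables $\zeta_k=\eps a_ke^{ik\cdot q}$, $k\in\cS$.

Fix $\xi\in\R^n$ with $\xi\cdot k\leq1$ on $\cS$, and define the \emph{defect} of a term $\eps^Ne^{iK\cdot q}$ as $N-\xi\cdot K$. Defects add under products, and every $\zeta_k$ has defect $\geq0$. The identities above hold separately for each value of the defect.

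We shall also use the explicit integration of a single exponential. For $a\in\C$, put $X=a|\alpha|^2e^{\alpha\cdot Q}/(2(\alpha\cdot P)^2)$ and
\begin{equation}\label{eqcan}
q=Q-\frac{2\alpha}{|\alpha|^2}\log(1+X),\qquad p=P-\frac{2\alpha}{|\alpha|^2}\,\frac{(\alpha\cdot P)X}{1+X}.
\end{equation}
A direct computation shows that this map is canonical and transforms $\frac12|p|^2+ae^{\alpha\cdot q}$ into $\frac12|P|^2$. It also gives $e^{k\cdot q}=e^{k\cdot Q}(1+X)^{-2k\cdot\alpha/|\alpha|^2}$.

Assume from now on that $V$ is not separable. The convex hull of $\cS$ is then a centrally symmetric polytope of dimension at least $2$.

\begin{lem}\label{lemdich}
One of the following holds.
\begin{itemize}
\item[(A)] Some edge has an endpoint $\alpha$ such that the next frequency $w$ on this edge satisfies $\alpha\cdot w>0$.
\item[(B)] The vertices are $\pm\alpha_1,\dots,\pm\alpha_r$ with the $\alpha_i$ pairwise orthogonal, and no edge contains a frequency other than its endpoints.
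\end{itemize}
\end{lem}

\begin{proof}
Suppose that (A) fails. A frequency inside an edge would have a positive product with one of the endpoints, and so would the frequency next to that endpoint. Hence edges contain only their endpoints, and adjacent vertices have product $\leq0$.

It follows that a vertex $\alpha$ is the unique maximum of $k\mapsto k\cdot\alpha$ on the polytope. A vertex with the second largest value has a neighbour with a larger value, so it is adjacent to $\alpha$. Thus $\beta\cdot\alpha\leq0$ for all vertices $\beta\neq\alpha$. Central symmetry gives (B).
\end{proof}

\subsection{An edge with an acute angle}

Assume (A). Take $\xi$ equal to $1$ on the edge and less than $1$ on the rest of $\cS$. The frequencies on the edge are $\alpha$ and the vectors $k_b=(1-b)\alpha+bw$, where $b$ runs over a finite set of rationals $\geq1$ containing $1$. Let $D$ be a common denominator of these rationals, and let $\Sigma$ be the semigroup generated by these frequencies. We write $(a,b)$ for $a\alpha+bw$. For $(a,b)\in\Sigma$, the \emph{order} $a+b$ is a positive integer, $Db$ is an integer, and $b=0$ or $b\geq1$.

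If $m$ is persistent, take the part of defect $0$ of the identities for $P$, and write $e^{K\cdot q}$ for $\eps^{\xi\cdot K}e^{iK\cdot q}$. We obtain a formal series $u=\sum_{K\in\Sigma}u_Ke^{K\cdot q}$ that solves, for $\omega=m$,
\begin{equation}\label{eqhj}
\tfrac12|\omega+\nabla u|^2+a_\alpha e^{\alpha\cdot q}+\sum_ba_{k_b}e^{k_b\cdot q}=\tfrac12|\omega|^2 .
\end{equation}

\begin{lem}\label{lemprime}
There are infinitely many primes $\ell$ with the following property. If $s$ is an integer with $1\leq s<\ell/D$ and $\gcd(\ell+s,D)=1$, then \eqref{eqhj} has no formal solution when $\alpha\cdot\omega=-rs$ and $w\cdot\omega=r\ell$ with $r>0$.
\end{lem}

\begin{proof}
Replacing $u(q)$ by $u(q+2\xi\log r)/r$, we may assume $r=1$. Put
$$c=2\alpha\cdot w/|\alpha|^2>0,\qquad c_b=2k_b\cdot\alpha/|\alpha|^2=2+b(c-2).$$
The map \eqref{eqcan} with $a=a_\alpha$ is the identity up to terms of positive order. So it transforms the formal Lagrangian graph $p=\omega+\nabla u$ into a graph $P=\omega+\nabla U$, where $U=\sum_{K\in\Sigma} U_Ke^{K\cdot Q}$ solves
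\begin{equation}\label{eqU}
\omega\cdot\nabla U+\tfrac12|\nabla U|^2+\sum_b\sum_{j\geq0}g_{b,j}\,e^{(k_b+j\alpha)\cdot Q}\Big(1-\frac{\alpha\cdot\nabla U}{s}\Big)^{-2j}=0,
\end{equation}
$$g_{b,j}=a_{k_b}\binom{-c_b}{j}\Big(\frac{a_\alpha|\alpha|^2}{2s^2}\Big)^j .$$
Since $\alpha\cdot\omega\neq0$, induction on $a$ gives $U_{(a,0)}=0$. We only need the coefficients of \eqref{eqU} at the modes $K=(a,b)\in\Sigma$ with $1\leq b\leq s$ and $a+b\leq\ell+s$. They form a closed system, in which $j<2\ell$. We shall find a contradiction at the resonant mode $K_0=(\ell,s)$.

\emph{Step 1: choice of the prime.} Let $R\subset\C$ be the ring generated by $1/(2D)$, $\alpha\cdot w$, and the numbers $|\alpha|^2$, $|w|^2$, $a_\alpha$, $a_{k_b}$ together with their inverses. By \cite[Prop.~5.23]{AM}, there is a nonzero $f\in\Z[c]$ such that every homomorphism $\Z[c]\to\overline{\mathbb{F}}_\ell$ that does not kill $f$ extends to $R$.

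So for infinitely many $\ell$ there is a homomorphism $R\to\overline{\mathbb{F}}_\ell$ which, if $c$ is irrational, sends $c$ outside $\mathbb{F}_\ell$. This is clear for rational or transcendental $c$. For algebraic irrational $c$, it holds because the minimal polynomial of $c$ fails to split modulo infinitely many primes. Take such an $\ell$, large, and a valuation ring $\cO\supset R$ of $\C$ whose maximal ideal meets $R$ in the kernel. We write $\equiv$ for equality in its residue field.

Put $\nu=1$ if $c$ is irrational and $\nu=0$ otherwise. Then
\begin{equation}\label{eqg}
g_{b,j}\in\ell^{-\nu\lfloor j/\ell\rfloor}\cO\quad(j<2\ell),\qquad g_{1,0}\in\cO^\times,\qquad \ell^\nu g_{1,\ell}\in\cO^\times .
\end{equation}
Indeed, if $c$ is irrational, all the numbers $c+i$ with $i\in\Z$ are units, and $\ell$ divides $j!$ exactly $\lfloor j/\ell\rfloor$ times. If $c$ is rational, all the binomial coefficients are $\ell$-integral. In that case $\ell$ divides $c(c+1)\cdots(c+\ell-1)$ exactly once, because the numerators of the factors lie strictly between $0$ and $\ell^2$.

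\emph{Step 2: the divisors.} We have $K\cdot\omega=\ell b-sa$ and $-\ell<Da<(D+1)\ell$. So $K\cdot\omega$ is a unit unless $a=i\ell/D$ with $i\in\{0,\dots,D\}$. In that case we call $K$ \emph{slow}. For a slow mode,
$$D\,K\cdot\omega=\ell(Db-is),\qquad|Db-is|\leq Ds<\ell .$$
If $Db=is$, then $K=(i/D)K_0$ has integer order, which forces $K=K_0$ because $\gcd(\ell+s,D)=1$. Thus $K\cdot\omega\in\ell\,\cO^\times$ for every slow $K\neq K_0$. The coefficient $U_{K_0}$ does not occur in our equations.

\emph{Step 3: valuations.} Put
$$e(a,b)=2\lfloor b\rfloor+\nu\lfloor(a+b)/\ell\rfloor ,$$
so that $e(K'+K'')\geq e(K')+e(K'')$. We claim that all terms of the equation at $K$ lie in $\ell^{2-e(K)}\cO$. By Step 2 this implies $U_K\in\ell^{1-e(K)}\cO$ for $K\neq K_0$, and $U_K\in\ell^{2-e(K)}\cO$ if $K$ is not slow.

We argue by induction on the order. Apart from $(K\cdot\omega)U_K$, there are two kinds of terms.
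\begin{itemize}
\item A term $\frac12(K'\cdot K'')U_{K'}U_{K''}$ lies in $\ell^{2-e(K)}\cO$. It lies in $\ell^{3-e(K)}\cO$ unless $K'$ and $K''$ are both slow and $\lfloor b'\rfloor+\lfloor b''\rfloor=\lfloor b\rfloor$.
\item By \eqref{eqg}, $g_{b_0,j}\in\ell^{2-e(k_{b_0}+j\alpha)}\cO$, with one more factor $\ell$ if $b_0\geq2$. So a term containing $g_{b_0,j}$ and $N$ coefficients of $U$ lies in $\ell^{2+N-e(K)}\cO$. It lies in $\ell^{3-e(K)}\cO$ unless $N=0$ and $b_0<2$.
\end{itemize}
This proves the claim.

\emph{Step 4: reduction.} Consider the modes $(0,b)$ and $(\ell,b)$ with $b\in\{1,\dots,s\}$. For them $e=2b$ and $e=2b+\nu$ respectively. Multiply their equations by $\ell^{e-2}$ and reduce. By Step 3, a quadratic term survives only if $b'$ and $b''$ are integers and both modes are slow, which forces $a',a''\in\{0,\ell\}$. A term of the second kind survives only if $N=0$ and $b=1$. Put
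$$A_b\equiv\ell^{2b-1}U_{(0,b)},\quad B_b\equiv\ell^{2b-1+\nu}U_{(\ell,b)},\quad \mu\equiv|w|^2,\quad g\equiv g_{1,0},\quad g'\equiv\ell^\nu g_{1,\ell},$$
except that $B_s=0$. The elements $\mu,g,g'$ are nonzero. For $1\leq b\leq s$ we obtain
\begin{align*}
bA_b+\frac\mu2\sum_{b'+b''=b}b'b''A_{b'}A_{b''}+g\,\delta_{b,1}&=0,\\
(b-s)B_b+\mu\sum_{b'+b''=b}b'b''A_{b'}B_{b''}+g'\delta_{b,1}&=0 .
\end{align*}
With $y=1+\mu\sum bA_bz^b$ and $B=\sum B_bz^b$, these equations read
$$y^2=1-2\mu gz,\qquad y\,z\frac{dB}{dz}-sB=-g'z\qquad\pmod{z^{s+1}} .$$
Substitute $z=2v/(\mu g(1+v)^2)$. Then $y=(1-v)/(1+v)$, the operator $yz\,d/dz$ becomes $v\,d/dv$, and
$$v\frac{dB}{dv}-sB=-\frac{2g'}{\mu g}\,\frac{v}{(1+v)^2}\pmod{v^{s+1}}.$$
The coefficient of $v^s$ is zero on the left. On the right it is $(-1)^s\,2sg'/(\mu g)$, which is not zero since $0<s<\ell$. This is the contradiction.
\end{proof}

The ratios $s/\ell$ allowed by Lemma~\ref{lemprime} are dense in $(0,1/D)$. So the hyperplanes $(\ell\alpha+sw)^\perp$ have dense union in the cone
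$$\{\omega:\ 0<-\alpha\cdot\omega<w\cdot\omega/D\}.$$
Each of them is rational, so the directions of $\Lambda$ are dense in it. This proves Proposition~\ref{propdense} in case (A).

\subsection{Orthogonal vertices}

Assume (B), and put $\gamma_i(k)=k\cdot\alpha_i/|\alpha_i|^2$. Then $\sum|\gamma_i|\leq1$ on $\cS$. Since $V$ is not separable, some frequency lies off the axes $\R\alpha_i$. Choose such a frequency $w$, and the order and signs of the $\alpha_i$, so that $\gamma_1(w)+\gamma_2(w)$ is as large as possible. Define $\xi$ by $\xi\cdot k=\gamma_1(k)+\gamma_2(k)$.

By (B), the only frequencies of defect $0$ are $\alpha_1$ and $\alpha_2$. The frequency $w$ has the least defect $d>0$ among those off the axes. If $w'$ is off the axes and has defect $d$, then $\gamma_1(w')$ and $\gamma_2(w')$ are the two largest of the $|\gamma_i(w')|$. Hence both lie in $(0,1)$.

Let $m$ be persistent, with $m\cdot\alpha_i\neq0$ for all $i$. The monomials of $\mathcal{A}$ that involve only frequencies on the axes add up to the action $\mathcal{A}_0$ of \eqref{eqbvp} for the separable part of $V$. For that part and small $\eps$, the velocity along each axis keeps its sign. Conservation of the energy of each axis then gives $\dot x(1)=\dot x(0)$. So $\mathcal{A}_0$ is independent of $q$, and so is $\mathcal{A}-\mathcal{A}_0$.

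A monomial of $\mathcal{A}-\mathcal{A}_0$ has defect $d$ exactly when it has the form $\zeta_{w'}\zeta_{\alpha_1}^{j_1}\zeta_{\alpha_2}^{j_2}$ with $w'$ as above. By the first variation of a critical value, these monomials add up to
$$-\eps\sum_{w'}a_{w'}\int_0^1e^{iw'\cdot x_0(t)}\,dt,$$
where $x_0$ solves \eqref{eqbvp} with only the frequencies $\alpha_1,\alpha_2$ kept. The modes $w'+j_1\alpha_1+j_2\alpha_2$ are nonzero and pairwise distinct, because $\gamma_1(w'),\gamma_2(w')\in(0,1)$. Therefore $\int_0^1e^{iw\cdot x_0}\,dt=0$ identically in $q$, and also for complex $q$.

By \eqref{eqcan}, the solutions $x_0$ are parametrized by a phase $\theta$ close to $q$, with
$$e^{iw\cdot x_0}=e^{iw\cdot(\theta+mt)}(1+X_1)^{-2\gamma_1(w)}(1+X_2)^{-2\gamma_2(w)},\qquad X_l=\frac{\eps a_{\alpha_l}|\alpha_l|^2}{2(\alpha_l\cdot m)^2}\,e^{i\alpha_l\cdot(\theta+mt)}.$$
As $\gamma_1(w),\gamma_2(w)>0$, every mode $K=w+j_1\alpha_1+j_2\alpha_2$ with $j_1,j_2\geq0$ has a nonzero coefficient in this product. Integration in $t$ keeps exactly the modes with $K\cdot m=0$. So $m$ lies on none of the hyperplanes $K^\perp$.

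These hyperplanes are rational and differ from the $\alpha_i^\perp$. Their union is dense in the cone $\{\omega:\ \alpha_1\cdot\omega>0>\alpha_2\cdot\omega\}$, as one sees by letting $j_1,j_2\to\infty$ with a prescribed limit ratio. This proves Proposition~\ref{propdense} in case (B), and completes the proof of Theorem~\ref{thm2}.

\section{Dynkin diagrams and first integrals}\label{secdyn}

We now finish the proof of Theorem~\ref{thm1}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
Consider a block of rank $r\geq2$, with maximal frequencies $\alpha_i$. By Lemma~\ref{lemcartan}, the matrix $(2\alpha_i\cdot\alpha_j/|\alpha_i|^2)$ is an indecomposable generalized Cartan matrix. Its symmetrization is a Gram matrix, so it is of finite or affine type \cite[Ch.~4]{Kac}.

By Lemma~\ref{lemhalf}, every other frequency of the block is $\alpha_i/2$, for a node $\alpha_i$ whose bonds are all double and which is the long end of each. In the tables of \cite[\S4.8]{Kac}, the diagrams of rank at least $2$ having such a node are
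$$C_r,\qquad C_r^{(1)},\qquad A_{2r}^{(2)},\qquad A_{2r-1}^{(2)}\ (r\geq3),\qquad D_3^{(2)}.$$
With the permitted halves added, the first three are contained in $\cS_r$, the fourth is $\cS'_r$, and the last is $\cS'_2$.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i)]
It suffices to treat one block, and a block of rank $1$ is integrable by its energy. For the others we quote the following known result. \emph{Let $\cS\subset\R^r$ be the set of simple roots of an affine diagram, or $\cS_r$, or $\cS'_r$. Then $H$ is one of $r$ commuting first integrals that are polynomial in $p$ and in the $a_ke^{ik\cdot q}$, and whose terms of highest degree in $p$ are independent polynomials in $p$ alone.}

For affine diagrams, see Bogoyavlensky \cite{Bo}, Adler and van Moerbeke \cite{AvM80}, and Goodman and Wallach \cite{GW}. The case $\cS_r$ is due to Sklyanin \cite{Sk}. For $\cS'_r$, see \cite{KT89} when $r=2$, and Damianou and Papageorgiou \cite{DP} in general. Both families are treated with arbitrary boundary coefficients by Oshima \cite{Os}.

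The first integrals remain independent when some $a_k$ are set to zero. This covers all subsets of these sets, and in particular the diagrams of finite type.
\end{proof}

\section{Conclusion}

For trigonometric polynomial potentials, enlarging the class of first integrals from polynomial to meromorphic or Darbouxian produces no new integrable case. For real potentials, the same holds for smooth first integrals that are independent almost everywhere.

We have not settled three further questions. The first, raised in \cite{Co}, is whether for $n\geq3$ a single block of rank $n$ outside the list (iv) can have one additional first integral. Lemma~\ref{lemcomm} and Proposition~\ref{propkam} both use a complete set of them. The second is whether Theorem~\ref{thm2} holds when independence is assumed only on an open dense set, which might avoid all KAM tori. The third is whether Theorem~\ref{thm2} holds for every real-analytic potential. Proposition~\ref{propkam} and its proof remain valid for such potentials, so this question reduces to extending Proposition~\ref{propdense}.

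\begin{thebibliography}{99}\small

\bibitem{AvM80} M. Adler, P. van Moerbeke, Completely integrable systems, Euclidean Lie algebras, and curves, \emph{Adv. Math.} 38 (1980), 267--317.

\bibitem{AvM82} M. Adler, P. van Moerbeke, Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization, \emph{Comm. Math. Phys.} 83 (1982), 83--106.

\bibitem{AMS} M.-C. Arnaud, J. E. Massetti, A. Sorrentino, On the fragility of periodic tori for families of symplectic twist maps, arXiv:2202.00313.

\bibitem{AM} M. F. Atiyah, I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{Bo} O. I. Bogoyavlensky, On perturbations of the periodic Toda lattice, \emph{Comm. Math. Phys.} 51 (1976), 201--209.

\bibitem{Co} T. Combot, Rational integrability of trigonometric polynomial potentials on the flat torus, arXiv:1702.01432.

\bibitem{DP} P. A. Damianou, V. Papageorgiou, The last integrable case of Kozlov--Treshchev Birkhoff integrable potentials, arXiv:math-ph/0701027.

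\bibitem{Gh} \'E. Ghys, Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e, \emph{Bol. Soc. Brasil. Mat.} 24 (1993), 137--178.

\bibitem{GW} R. Goodman, N. R. Wallach, Classical and quantum mechanical systems of Toda-lattice type II, \emph{Comm. Math. Phys.} 94 (1984), 177--217.

\bibitem{Kac} V. G. Kac, \emph{Infinite-Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KT88} V. V. Kozlov, D. V. Treshchev, On the integrability of Hamiltonian systems with toral position space, \emph{Math. USSR-Sb.} 63 (1989), 121--139.

\bibitem{KT89} V. V. Kozlov, D. V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, \emph{Math. USSR-Izv.} 34 (1990), 555--574.

\bibitem{MRS} J. J. Morales-Ruiz, J.-P. Ramis, C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007), 845--884.

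\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Os} T. Oshima, Completely integrable systems associated with classical root systems, \emph{SIGMA} 3 (2007), 061.

\bibitem{Po} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, \emph{Comm. Pure Appl. Math.} 35 (1982), 653--696.

\bibitem{Sk} E. K. Sklyanin, Boundary conditions for integrable equations, \emph{Funct. Anal. Appl.} 21 (1987), 164--166.

\bibitem{YRGH} H. Yoshida, A. Ramani, B. Grammaticos, J. Hietarinta, On the non-integrability of some generalized Toda lattices, \emph{Physica A} 144 (1987), 310--328.

\bibitem{Zi82} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, \emph{Funct. Anal. Appl.} 16 (1982), 181--189.

\bibitem{Zi91} S. L. Ziglin, Polynomial first integrals of Hamiltonian systems with exponential interaction, \emph{Funct. Anal. Appl.} 25 (1991), 235.

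\end{thebibliography}

\end{document}
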